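\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\ur}{\underline{r}}

\begin{document}
\title{Rate Balancing in Sensor Networks with Gaussian\\ and Other Tail Log-Concave Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how $R$ bits should be shared among $N$ sensors that quantize conditionally independent and identically distributed observations for a binary test at a fusion center. Tarighati and Jald\'en gave a sufficient condition for balanced rates to maximize the Bhattacharyya distance, verified it for Laplacian noise, and conjectured it for Gaussian noise. We prove their conjecture as a special case of a general theorem: if the false alarm and miss probabilities of one sensor are log-concave in the log-likelihood threshold, then each additional bit removes at least half of the Bhattacharyya distance lost to quantization, and rate balancing is optimal for all $N$ and $R$. The factor one half is sharp. We also prove optimality for the true error exponent, the Chernoff information, for all these models when $R\le N$, for the symmetric ones (including the Gaussian) when $N$ divides $R$, and for Laplacian and logistic noise for all $N$ and $R$. Finally, we show that log-concavity of the noise is not sufficient: under such noise it can be optimal to give every bit to one sensor.
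\end{abstract}

\section{Introduction}\label{sec:intro}
In decentralized detection, a fusion center (FC) decides between two hypotheses from quantized reports sent by remote sensors. If the sensors share a multiple access channel, a bit given to one of them is unavailable to the others. Chamberland and Veeravalli \cite{Cham03} modeled this by a constraint of $R$ bits on the sum of the rates. They showed that $R$ one bit sensors maximize the Chernoff information whenever one bit can carry half of the Chernoff information of an observation, and they verified this for Gaussian and exponential observations.

Tarighati and Jald\'en took up the case of a fixed number $N$ of sensors, where the natural candidate is \emph{rate balancing}: all $R$ bits are used, and any two rates differ by at most one. In \cite{TJconf} they showed that equal rates maximize the Chernoff information if $N$ divides $R$ and the Chernoff information of a sensor is concave in its rate, a property that they observed numerically in Gaussian noise. In \cite{TJ} they turned to the Bhattacharyya distance and reduced its concavity to an inequality for each cell of each optimal quantizer. They proved this inequality for Laplacian noise by explicit computation. For Gaussian noise they left it as a conjecture, supported by numerical evidence, and we are not aware of a later proof.

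A related line of work bounds the divergence that a quantizer can retain for an arbitrary pair of distributions \cite{Bhatt21,Pensia,Kazemi}. In that generality one bit may lose a logarithmic factor of the squared Hellinger distance \cite{Pensia}. Such bounds cannot decide between rate allocations, for which the exact constant is needed.

The main contribution of this paper is to prove the inequality of \cite{TJ} under a single assumption that involves no quantizers: the two error probabilities of the likelihood ratio test are log-concave in the log-likelihood threshold. This settles the Gaussian conjecture. It also covers Laplacian and logistic noise, exponential observations, and any two nondegenerate circularly symmetric complex Gaussian vectors. The inequality that we obtain is stronger than the conjectured one, since it controls the Chernoff coefficients of all orders. It therefore yields optimality for the Chernoff information in three situations:
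\begin{enumerate}
\item for every model in the class when $R\le N$, which extends the two examples of \cite{Cham03};
\item for every symmetric model in the class when $N$ divides $R$, which includes the Gaussian problem of \cite{TJconf};
\item for Laplacian and logistic noise, for all $N$ and $R$.
\end{enumerate}
We do not settle Chernoff optimality in the remaining cases. We do show that some assumption is necessary for either criterion, even for a known signal in even, log-concave noise.

Section~\ref{sec:prob} fixes the notation and recalls the earlier results. Section~\ref{sec:res} contains the general theorems, which are applied to specific models in Section~\ref{sec:ex}. Section~\ref{sec:disc} treats sharpness and the counterexample, and Section~\ref{sec:conc} concludes the paper.

\section{Problem Statement}\label{sec:prob}
Under hypothesis $h\in\{0,1\}$, the $N$ sensors observe independent copies of a random variable $X$ with law $P_h$; expectation under $P_h$ is written $\E_h$. The observation space is arbitrary. We assume that $P_0$ and $P_1$ are distinct and mutually absolutely continuous, and let
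\[
L\triangleq\log\frac{dP_1}{dP_0}(X).
\]
A sensor of rate $r\in\mathbb N=\{0,1,\ldots\}$ applies a measurable rule $\gamma$ with at most $2^r$ values. An allocation $\ur=(r_1,\ldots,r_N)$ is feasible if $\sum_n r_n\le R$. Throughout, we write
\[
R=kN+j,\qquad 0\le j<N,
\]
so that a \emph{balanced} allocation has $j$ sensors of rate $k+1$ and $N-j$ sensors of rate $k$.

For $0<\alpha<1$ and $\ba\triangleq1-\alpha$, define the Chernoff coefficients
\begin{align*}
b(\gamma,\alpha)&\triangleq\sum_u P_1(\gamma(X)=u)^{\alpha}\,P_0(\gamma(X)=u)^{\ba},\\
b_\infty(\alpha)&\triangleq\E_0\,e^{\alpha L}.
\end{align*}
Let $\cC_r^\star(\alpha)$ be the supremum of $-\log b(\gamma,\alpha)$ over all rules of rate $r$, and let $\cC_\infty(\alpha)\triangleq-\log b_\infty(\alpha)$. Then $\cC_0^\star(\alpha)=0$, and $\cC_r^\star(\alpha)\le\cC_\infty(\alpha)$ by H\"older's inequality. The Bhattacharyya distances and Chernoff informations of an optimal sensor and of an observation are
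\begin{align*}
\cB_r^\star&\triangleq\cC_r^\star(\tfrac12),&\cC_r^\star&\triangleq\sup_\alpha\cC_r^\star(\alpha),\\
\cB_\infty&\triangleq\cC_\infty(\tfrac12),&\cC_\infty&\triangleq\sup_\alpha\cC_\infty(\alpha).
\end{align*}
Coefficients of independent messages multiply. The best values available at the FC under the allocation $\ur$ are therefore
\begin{equation}\label{eq:net}
\cB^\star_{\ur}=\sum_{n=1}^N\cB^\star_{r_n},\qquad
\cC^\star_{\ur}=\sup_\alpha\sum_{n=1}^N\cC^\star_{r_n}(\alpha).
\end{equation}
The latter is the best exponent of the Bayesian error probability over repeated observations \cite{Cham03}. It is the harder criterion, because the sensors are coupled through $\alpha$. The basic result about it is the following.

\begin{theorem}[Chamberland and Veeravalli \cite{Cham03}]\label{th:CV}
If $R\le N$ and some one bit rule has Chernoff information at least $\cC_\infty/2$, then $R$ identical one bit sensors maximize the Chernoff information at the FC.
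\end{theorem}

We call $\gamma$ an \emph{interval rule} if it reports which cell of a partition of $\mathbb R$ into intervals contains $L$. Such rules are known to suffice \cite{Tsi93}. We include a short proof, since we allow $L$ to have atoms.

\begin{lemma}\label{lem:interval}
The supremum defining $\cC_r^\star(\alpha)$ may be restricted to interval rules.
\end{lemma}
\begin{proof}
Let $\gamma$ be any rule. For each message $u$ of positive probability, let $c_u$ be its log-likelihood ratio and put $\psi_u(l)=\alpha e^{-\ba c_u}e^l+\ba e^{\alpha c_u}$. For every event $A$, the weighted arithmetic-geometric mean inequality gives
\[
\E_0[\psi_u(L)1_A]\ge P_1(A)^\alpha P_0(A)^{\ba},
\]
with equality for $A=\{\gamma(X)=u\}$. Let $\tilde\gamma$ report the least $u$ that minimizes $\psi_u(L)$. This is an interval rule, because each $\psi_u$ is affine in $e^l$, and $b(\tilde\gamma,\alpha)\le\E_0\min_u\psi_u(L)\le b(\gamma,\alpha)$.
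\end{proof}

For an interval $I$ of positive probability, let
\[
c_I\triangleq\log\frac{P_1(L\in I)}{P_0(L\in I)}.
\]
Conditioned on $L\in I$, the log-likelihood ratio is $L-c_I$. When $I$ is split into a lower part $I^-$ and an upper part $I^+$, we write
\[
p_\pm\triangleq P_1(L\in I^\pm\,|\,L\in I),\quad q_\pm\triangleq P_0(L\in I^\pm\,|\,L\in I),
\]
and define the conditional coefficients
\begin{align*}
b_{1|I}(\alpha)&\triangleq p_-^\alpha q_-^{\ba}+p_+^\alpha q_+^{\ba},\\
b_{\infty|I}(\alpha)&\triangleq\E_0\big[e^{\alpha(L-c_I)}\,\big|\,L\in I\big].
\end{align*}
In this notation, Theorems 2 and 3 of \cite{TJ} read as follows.

\begin{theorem}[Tarighati and Jald\'en \cite{TJ}]\label{th:TJ}
Suppose that, at every rate, each cell $I$ of a Bhattacharyya optimal interval rule can be split so that
\begin{equation}\label{eq:TJ}
b_{1|I}(\tfrac12)^2\le b_{\infty|I}(\tfrac12).
\end{equation}
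Then $\cB_r^\star$ is concave in $r$, and rate balancing maximizes $\cB^\star_{\ur}$.
\end{theorem}

We will use two ideas from its proof. One is to combine the cells by the Cauchy--Schwarz inequality. The other is the following passage from a halving property to balancing.

\begin{lemma}\label{lem:seq}
Let real numbers $g_0,g_1,\ldots$ and $g_\infty$ satisfy $g_r\le g_\infty$ and $g_r+g_\infty\le2g_{r+1}$ for all $r\in\mathbb N$. Then every feasible allocation satisfies
\[
\sum_{n=1}^N g_{r_n}\le(N-j)g_k+jg_{k+1}.
\]
If $g_r<g_\infty$ for all $r$, only balanced allocations give equality.
\end{lemma}
\begin{proof}
We have $g_{r+1}-g_r\ge g_\infty-g_{r+1}\ge g_{r+2}-g_{r+1}$, and the middle term is nonnegative. The increments are thus nonnegative and nonincreasing, so $g_r\le g_k+(r-k)(g_{k+1}-g_k)$ for every $r$. Summing over the sensors proves the bound. If $g_r<g_\infty$ for all $r$, the increments are positive and strictly decreasing. Equality then forces $r_n\in\{k,k+1\}$ and $\sum_n r_n=R$.
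\end{proof}

\section{Main Results}\label{sec:res}
Let $l_-<l_+$ be the essential infimum and supremum of $L$, which may be infinite. The likelihood ratio test with threshold $t$ has false alarm and miss probabilities
\[
P_{\mathrm F}(t)\triangleq P_0(L>t),\qquad P_{\mathrm M}(t)\triangleq P_1(L\le t).
\]

\begin{definition}
The observation model is \emph{tail log-concave} if $\log P_{\mathrm F}$ and $\log P_{\mathrm M}$ are concave on $(l_-,l_+)$. It is \emph{symmetric} if the law of $L$ under $P_1$ equals the law of $-L$ under $P_0$.
\end{definition}

In a tail log-concave model, $L$ has no atoms in $(l_-,l_+)$, but it may have atoms at the end points. From now on every interval is split where its conditional likelihood ratio equals one:
\begin{equation}\label{eq:split}
I^-=I\cap(-\infty,c_I],\qquad I^+=I\cap(c_I,\infty).
\end{equation}
This is one of the two thresholds suggested in \cite{TJ} for Gaussian noise. The next lemma is the key step, and its case $\alpha=1/2$ is \eqref{eq:TJ}.

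\begin{lemma}\label{lem:key}
In a tail log-concave model, every interval $I$ of positive probability satisfies
\begin{equation}\label{eq:key}
b_{1|I}(\tfrac12)^2\le b_{\infty|I}(\alpha)\qquad\text{for all }0<\alpha<1.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:key}.
\end{proof}

The proof compares the overshoot of $L$ on each side of the threshold with an exponential variable. This bounds the contribution of each side to $b_{\infty|I}(\alpha)$ from below by a weighted harmonic mean of $p_\pm$ and $q_\pm$, so no tail probability has to be evaluated. We can now prove the main theorem.

\begin{theorem}\label{th:main}
In a tail log-concave model,
\begin{equation}\label{eq:mixed}
\cC_r^\star(\alpha)+\cC_\infty(1-\alpha)\le2\cB^\star_{r+1}
\end{equation}
for all $r\in\mathbb N$ and $0<\alpha<1$. In particular,
\begin{equation}\label{eq:half}
\cB_\infty-\cB^\star_{r+1}\le\tfrac12\,(\cB_\infty-\cB^\star_r),
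\end{equation}
and rate balancing maximizes $\cB^\star_{\ur}$ for all $N$ and $R$. Unless $L$ takes only two values, no other allocation is optimal.
\end{theorem}
\begin{proof}
Let $\gamma$ be an interval rule of rate $r$, and let $I_i$ be its cells of positive probability. Splitting each of them as in \eqref{eq:split} gives a rule $\gamma'$ of rate $r+1$. With $w_i(\alpha)=P_1(L\in I_i)^\alpha P_0(L\in I_i)^{\ba}$, we have
\begin{equation}\label{eq:cells}
\begin{split}
b(\gamma,\alpha)&=\textstyle\sum_i w_i(\alpha),\\
b(\gamma',\alpha)&=\textstyle\sum_i w_i(\alpha)\,b_{1|I_i}(\alpha),\\
b_\infty(\alpha)&=\textstyle\sum_i w_i(\alpha)\,b_{\infty|I_i}(\alpha).
\end{split}
\end{equation}
Since $w_i(\frac12)^2=w_i(\alpha)w_i(\ba)$, Lemma~\ref{lem:key} at order $\ba$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:refine}
\begin{split}
b(\gamma',\tfrac12)^2&\le\Big(\sum_i\sqrt{w_i(\alpha)}\sqrt{w_i(\ba)\,b_{\infty|I_i}(\ba)}\Big)^2\\
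&\le b(\gamma,\alpha)\,b_\infty(\ba).
\end{split}
\end{equation}
Taking logarithms and optimizing over $\gamma$ proves \eqref{eq:mixed}, by Lemma~\ref{lem:interval}. The choice $\alpha=1/2$ gives \eqref{eq:half}, and Lemma~\ref{lem:seq} gives the optimality of balancing.

For uniqueness it remains to show that $\cB_r^\star<\cB_\infty$. The cell probabilities of an interval rule are continuous in its thresholds on $(l_-,l_+)$. They extend continuously to the compact interval $[l_-,l_+]\subseteq[-\infty,\infty]$ if a threshold at an end point is understood to split off any atom there. Every interval rule is almost surely a function of such a rule of the same rate, so $\cB_r^\star$ is attained. If $L$ is not two-valued, its law has a nonatomic part, and $L$ is nonconstant on some cell of the optimal rule. The inequality $b_{\infty|I}(\frac12)\le1$ is strict for that cell, and \eqref{eq:cells} yields $\cB_r^\star<\cB_\infty$.
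\end{proof}

\begin{remark}
The proof is constructive. By \eqref{eq:refine}, starting from the trivial rule and applying $r$ rounds of \eqref{eq:split} gives a rule with Bhattacharyya distance at least $(1-2^{-r})\cB_\infty$. Also, \eqref{eq:half} is a statement about one sensor. If independent sensors follow different tail log-concave models, each has nonincreasing increments. It is then Bhattacharyya optimal to hand out the bits one at a time, each to the sensor that gains most from it.
\end{remark}

The freedom to choose $\alpha$ in \eqref{eq:mixed} allows us to return to the Chernoff information.

\begin{theorem}\label{th:chernoff}
Let the model be tail log-concave.
\begin{enumerate}
\item We have $\cC_\infty\le2\cB_1^\star\le2\cC_1^\star$, and rate balancing maximizes $\cC^\star_{\ur}$ whenever $R\le N$.
\item If the model is also symmetric, every feasible allocation satisfies
\begin{equation}\label{eq:cbound}
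\cC^\star_{\ur}\le(N-j)\,\cC_k^\star+j\,\cC_{k+1}^\star.
\end{equation}
In particular, rate balancing maximizes $\cC^\star_{\ur}$ whenever $N$ divides $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
The inequalities in the first part follow from \eqref{eq:mixed} with $r=0$. The rest is the argument behind Theorem~\ref{th:CV}: they imply $\cC_r^\star\le r\cC_1^\star$ for every $r$, so $\cC^\star_{\ur}\le R\cC_1^\star$, and $R$ one bit sensors attain this value.

In a symmetric model,
\[
b_\infty(\ba)=\E_1e^{-\alpha L}=\E_0e^{\alpha L}=b_\infty(\alpha).
\]
Together with $b_\infty(\frac12)^2\le b_\infty(\alpha)b_\infty(\ba)$, this gives $\cC_\infty(\ba)=\cC_\infty(\alpha)\le\cB_\infty$. Fix $\alpha$, and put $g_\infty=\cC_\infty(\alpha)$ and
\[
g_r=\min\big\{g_\infty,\ \max\{\cC_r^\star(\alpha),\cB_r^\star\}\big\}.
\]
Then $\cC_r^\star(\alpha)\le g_r\le\cC_r^\star$. Using \eqref{eq:mixed} at the orders $\alpha$ and $1/2$, we get
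\[
g_r+g_\infty\le\max\{\cC_r^\star(\alpha),\cB_r^\star\}+g_\infty\le2\cB_{r+1}^\star.
\]
Since also $g_r+g_\infty\le2g_\infty$, it follows that $g_r+g_\infty\le2g_{r+1}$. Lemma~\ref{lem:seq} now gives
\[
\sum_n\cC_{r_n}^\star(\alpha)\le\sum_n g_{r_n}\le(N-j)\,\cC_k^\star+j\,\cC_{k+1}^\star,
\]
and \eqref{eq:cbound} follows by taking the supremum over $\alpha$. For $j=0$ the balanced allocation attains $N\cC_k^\star$, by \eqref{eq:net}.
\end{proof}

Unlike the result of \cite{TJconf}, this argument does not require $\cC_r^\star$ to be concave in $r$.

\section{Examples}\label{sec:ex}
We use two standard facts \cite{SW14}: a log-concave density has log-concave distribution and survival functions, and a convolution of log-concave densities is log-concave. If $L$ has a log-concave density $f(l)$ under $P_0$, its density $e^lf(l)$ under $P_1$ is log-concave too. Hence \emph{every model in which $L$ has a log-concave density is tail log-concave}. This subclass is closed under giving each sensor several independent samples.

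\subsection{Gaussian Observations}
Let $P_0=\mathcal N(-m,1)$ and $P_1=\mathcal N(m,1)$ with $m>0$. Then $L=2mX$ is Gaussian, so the model is tail log-concave and symmetric. To spell out Lemma~\ref{lem:key}, let $\Phi$ be the standard normal distribution function and put
\begin{align*}
F_s(x,y)&=\Phi(y-s)-\Phi(x-s),\\
G(x,y)&=\sqrt{F_m(x,y)F_{-m}(x,y)}.
\end{align*}
For $-\infty\le x<y\le\infty$, the rule \eqref{eq:split} divides the observation interval $(x,y)$ at
\[
\eta=\frac1{2m}\log\frac{F_m(x,y)}{F_{-m}(x,y)},
\]
and \eqref{eq:key} with $\alpha=1/2$ becomes
\[
\big[G(x,\eta)+G(\eta,y)\big]^2\le e^{-m^2/2}F_0(x,y)\,G(x,y).
\]
This is the conjecture of \cite[Sec.~IV-B]{TJ}. At every signal-to-noise ratio, the balanced allocations are therefore exactly the Bhattacharyya optimal ones. They are also Chernoff optimal when $R\le N$ or $N$ divides $R$. The same conclusions hold for a known vector signal in correlated Gaussian noise, where $L$ is again Gaussian.

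Next, let $P_0$ and $P_1$ be any two distinct, nondegenerate, circularly symmetric complex Gaussian laws, with arbitrary means and covariances. After simultaneous diagonalization of the covariances, $L$ is a constant plus a sum of independent terms. Each nonconstant term is Gaussian or a real multiple of a noncentral chi-square variable with two degrees of freedom. The latter has density proportional to $e^{-y/2}I_0(\sqrt{\lambda y})$ for $y>0$. This is log-concave, because $I_0(\sqrt y)=\prod_i(1+y/z_i^2)$, where the $z_i$ are the positive zeros of the Bessel function $J_0$. Theorem~\ref{th:main} and the first part of Theorem~\ref{th:chernoff} therefore apply, for instance to signals with Rayleigh or Rician fading. They also apply to a change of scale of an exponential variable, or of a gamma variable with shape at least one, since $L$ is then affine in $X$.

\subsection{Laplacian and Logistic Observations}
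Let $X=(2h-1)m+W$ with $m>0$. If $W$ has the Laplacian density $\frac12e^{-|w|}$, then for $|t|<2m$,
\[
P_{\mathrm F}(t)=\tfrac12e^{-m-t/2},\qquad P_{\mathrm M}(t)=\tfrac12e^{-m+t/2}.
\]
The model is tail log-concave, and we recover the Laplacian result of \cite{TJ}. If $W$ has the logistic distribution function $1/(1+e^{-w})$, then
\[
e^{-L/2}=\cosh m-\sinh m\,\tanh\frac{X+m}2,
\]
which under $P_0$ is uniform on $(e^{-m},e^m)$. Thus $L$ has the log-concave density $e^{-l/2}/(4\sinh m)$ on $(-2m,2m)$.

Both models are symmetric. In both, the law of $L$ under $P_0$ has a density proportional to $e^{-l/2}$ on $(-2m,2m)$, with any remaining mass at $\pm2m$. This structure gives a complete answer.

\begin{theorem}\label{th:laplace}
For Laplacian or logistic noise,
\begin{equation}\label{eq:allorders}
\cC_r^\star(\alpha)+\cC_\infty(\alpha)\le2\,\cC_{r+1}^\star(\alpha)
\end{equation}
for all $r\in\mathbb N$ and $0<\alpha<1$. For all $N$ and $R$, rate balancing maximizes the Chernoff information, each R\'enyi divergence of order in $(0,1)$, and the Kullback--Leibler divergence at the FC.
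\end{theorem}
\begin{proof}
See Appendix~\ref{app:laplace}.
\end{proof}

\section{Sharpness Results and Discussion}\label{sec:disc}
The factor $1/2$ in \eqref{eq:half} cannot be lowered at any rate. For logistic noise, a cell of length $\Delta$ in $(-2m,2m)$ contributes $\sinh(\Delta/4)/\sinh m$ to $b(\gamma,\frac12)$. By convexity, cells of equal length are optimal. Since $b_\infty(\frac12)=m/\sinh m$, we obtain
\[
\cB_\infty-\cB_r^\star=\log\frac{\sinh(2^{-r}m)}{2^{-r}m}.
\]
For each $r$, the ratio of consecutive losses tends to $1/2$ as $m\to\infty$.

At $r=0$, equality is attained for every value of $\cB_\infty$. Let $1/2<a<1$ and $\bar a=1-a$, and let $P_h$ have density
\[
a\bar a\exp\big(-|x|/2+(2h-1)(a-\tfrac12)x\big).
\]
Then $L=(2a-1)X$ has a log-concave density, and $b_\infty(\frac12)=4a\bar a$. By symmetry it suffices to consider a threshold $s\ge0$ on $X$. The upper cell contributes $\sqrt{a\bar a}\,e^{-s/2}$ to $b(\gamma,\frac12)$. For the lower cell,
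\[
P_1(X\le s)=\bar a\Big(e^{-\bar as}+\int_0^se^{-\bar az}\,dz\Big),
\]
and $P_0(X\le s)$ is the same expression with $a$ in place of $\bar a$. By the Cauchy--Schwarz inequality, this cell contributes at least $\sqrt{a\bar a}\,(2-e^{-s/2})$. Hence $b(\gamma,\frac12)\ge2\sqrt{a\bar a}$, with equality at $s=0$, and $2\cB_1^\star=\cB_\infty$.

Gaussian, Laplacian and logistic noise all have even, log-concave densities. One might hope that this property alone makes balancing optimal. It does not, and the loss can be exponential in $R$.

\begin{theorem}\label{th:counter}
For every $R\ge2$ and $\varepsilon>0$, there are a positive, even, log-concave noise density and an $m>0$ for which the model $X=(2h-1)m+W$ has the following properties under both criteria in \eqref{eq:net}. For every $N$, the only optimal allocations give all $R$ bits to one sensor. For $N\ge R$, rate balancing attains at most the fraction $R/(2^R-1)+\varepsilon$ of the optimum.
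\end{theorem}
\begin{proof}
See Appendix~\ref{app:counter}.
\end{proof}

We finally describe what remains open. Consider Gaussian noise when $R>N$ and $N$ does not divide $R$. A balanced network attains the bound \eqref{eq:cbound} if the rates $k$ and $k+1$ have a common optimal $\alpha$. The numerical designs in \cite{TJconf} gave $\alpha=1/2$ at every rate, but we have not proved that this value is optimal. Chernoff optimality is also open for general asymmetric tail log-concave models with $R>N$.

The latter question cannot be settled by extending \eqref{eq:allorders} to the whole class. To see this, let $P_0$ and $P_1$ be exponential with rates $1$ and $\lambda<1$, so that $D(P_1\|P_0)=1/\lambda-1+\log\lambda$. A threshold $t$ on $X$ gives a bit with divergence at most
\[
te^{-\lambda t}-(1-e^{-t})\log(1-e^{-t})\le\frac1{e\lambda}+\frac1e.
\]
For small $\lambda$, this is less than $D(P_1\|P_0)/2$. R\'enyi divergence increases to Kullback--Leibler divergence as its order increases to one \cite{EH14}, so \eqref{eq:allorders} fails here for $r=0$ and $\alpha$ near one. This limits the method, but it is not a counterexample to balancing.

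\section{Conclusion}\label{sec:conc}
We have shown that rate balancing maximizes the Bhattacharyya distance whenever the error probabilities of a single sensor are log-concave in the log-likelihood threshold. This proves the Gaussian conjecture of Tarighati and Jald\'en, through an inequality whose constant is sharp for the class. The same inequality gives Chernoff optimality when $R\le N$ and, for symmetric models, when $N$ divides $R$. For Laplacian and logistic noise no restriction on $N$ and $R$ is needed. The relevant log-concavity is that of the log-likelihood ratio, since log-concave noise can favor the most unbalanced allocation.

\appendices

\section{Proof of Lemma \ref{lem:key}}\label{app:key}
We use a special case of the cut criterion of Karlin and Novikoff \cite{KN63}. Applying it to compare a log-concave survival function with an exponential one is a standard device in reliability theory \cite{BP65}.

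\begin{lemma}\label{lem:cut}
Let $Z,\tilde Z\ge0$ have survival functions $S,\tilde S$, and suppose that $\E e^Z=\E e^{\tilde Z}<\infty$. If, for some $z_0\in[0,\infty]$, we have $S\ge\tilde S$ on $(0,z_0)$ and $S\le\tilde S$ on $(z_0,\infty)$, then $\E e^{\alpha Z}\ge\E e^{\alpha\tilde Z}$ for $0<\alpha<1$.
\end{lemma}
\begin{proof}
We have $\E e^{sZ}=1+s\int_0^\infty e^{sz}S(z)\,dz$ for $s>0$. Thus $\int_0^\infty e^z(S-\tilde S)\,dz=0$, and
\[
\E e^{\alpha Z}-\E e^{\alpha\tilde Z}=\alpha\int_0^\infty(e^{-\ba z}-e^{-\ba z_0})\,e^z(S-\tilde S)\,dz.
\]
The integrand is nonnegative.
\end{proof}

If $L$ is almost surely constant on $\{L\in I\}$, both sides of \eqref{eq:key} equal one. Otherwise $e^{c_I}=\E_0[e^L\,|\,L\in I]$ shows that $c=c_I$ lies strictly between the essential bounds of $L$ on this event. In particular, $c\in(l_-,l_+)$, there is no atom at $c$, and
\[
p_+>q_+>0,\qquad q_->p_->0.
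\]
Write $b_{\infty|I}(\alpha)=T_++T_-$, where
\[
T_\pm=\E_0\big[e^{\alpha(L-c)}1_{\{L\in I^\pm\}}\,\big|\,L\in I\big].
\]

\subsubsection{The upper part}
Let $Z$ have the law of $L-c$ under $P_0$ conditioned on $L\in I^+$. Then
\begin{equation}\label{eq:Z}
\E e^Z=p_+/q_+,\qquad T_+=q_+\,\E e^{\alpha Z}.
\end{equation}
If $\theta$ is the $P_0$-probability that $L$ lies to the right of $I$, the survival function of $Z$ is
\[
S(z)=\frac{\max\{P_{\mathrm F}(c+z)-\theta,\,0\}}{P_{\mathrm F}(c)-\theta},\qquad z\ge0.
\]
The map $v\mapsto\log(e^v-\theta)$ is increasing and concave where it is defined. Hence $\log S$ is concave on the interval where $S>0$. As $S(0)=1$, the ratio $z^{-1}\log S(z)$ is nonincreasing on $(0,\infty)$, with the value $-\infty$ allowed. Consequently $S$ satisfies the crossing condition of Lemma~\ref{lem:cut} against every $\tilde S(z)=e^{-\lambda z}$.

Choose $\lambda=p_+/(p_+-q_+)>1$. Then $\E e^{\tilde Z}=\lambda/(\lambda-1)=p_+/q_+$, and Lemma~\ref{lem:cut} gives
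\begin{equation}\label{eq:plus}
T_+\ge\frac{q_+\lambda}{\lambda-\alpha}=\frac{p_+q_+}{\ba p_++\alpha q_+}.
\end{equation}

\subsubsection{The lower part}
Now let $Z$ have the law of $c-L$ under $P_1$ conditioned on $L\in I^-$. A change of measure gives $\E e^Z=q_-/p_-$ and $T_-=p_-\,\E e^{\ba Z}$. The survival function of $Z$ is log-concave by the same argument, with $P_{\mathrm M}(c-z)$ in place of $P_{\mathrm F}(c+z)$ and with $\theta$ the $P_1$-probability that $L$ lies to the left of $I$. Taking $\lambda=q_-/(q_--p_-)$ and applying Lemma~\ref{lem:cut} at order $\ba$, we get
\begin{equation}\label{eq:minus}
T_-\ge\frac{p_-\lambda}{\lambda-\ba}=\frac{p_-q_-}{\ba p_-+\alpha q_-}.
\end{equation}

\subsubsection{Combining the parts}
The denominators on the right of \eqref{eq:plus} and \eqref{eq:minus} sum to one. The Cauchy--Schwarz inequality therefore gives
\[
T_++T_-\ge\big(\sqrt{p_+q_+}+\sqrt{p_-q_-}\big)^2,
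\]
which is \eqref{eq:key}.

\section{Proof of Theorem \ref{th:laplace}}\label{app:laplace}
In a symmetric model, reflecting the cells of an interval rule shows that $\cC_r^\star(\alpha)=\cC_r^\star(\ba)$. The case $\alpha=1/2$ is covered by Theorem~\ref{th:main}, so we may assume that $\delta\triangleq2\alpha-1\in(0,1)$. We will use the inequality
\begin{equation}\label{eq:tanh}
\frac{\ba u+\alpha}{\alpha u+\ba}\ge u^{-\delta},\qquad u\ge1.
\end{equation}
With $u=e^{2y}$, it is equivalent to $\delta\tanh y\le\tanh(\delta y)$, which holds because $\tanh$ is concave on $[0,\infty)$.

Let $I$ be an interval on which $L$ is nonconstant, and keep the notation of Appendix~\ref{app:key}. We claim that
\begin{equation}\label{eq:termwise}
T_\pm\ge\frac{(p_\pm^\alpha q_\pm^{\ba})^2}{\alpha p_\pm+\ba q_\pm}.
\end{equation}
For the lower part, put $u=q_-/p_-$. The numerator in \eqref{eq:termwise} equals $p_-q_-u^{-\delta}$, so the claim follows from \eqref{eq:minus} and \eqref{eq:tanh}.

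For the upper part, put $u=p_+/q_+$. The variable $Z$ in \eqref{eq:Z} has a density $\kappa e^{-z/2}$ on some interval $(0,z_1)$, with any remaining mass at $z_1$. Let $\tilde Z$ have the probability density $\tilde\kappa e^{-z/2}$ on $(0,2\log u)$. Direct integration gives $\E e^{\tilde Z}=u$. The crossing condition of Lemma~\ref{lem:cut} holds with $z_0=z_1$ if $\kappa\le\tilde\kappa$, and with $z_0=0$ otherwise. Hence
\[
\frac{T_+}{q_+}\ge\E e^{\alpha\tilde Z}=u^{1+\delta}\,\frac{1-u^{-\delta}}{\delta(u-1)}\ge\frac{u^{1+\delta}}{\alpha u+\ba}.
\]
The last step is \eqref{eq:tanh}, written as $1-u^{-\delta}\ge\delta(u-1)/(\alpha u+\ba)$. This proves \eqref{eq:termwise}.

The two denominators in \eqref{eq:termwise} sum to one, so the Cauchy--Schwarz inequality gives $b_{1|I}(\alpha)^2\le b_{\infty|I}(\alpha)$. This is trivially true also when $L$ is constant on $I$. A second application of the Cauchy--Schwarz inequality, now to \eqref{eq:cells}, gives $b(\gamma',\alpha)^2\le b(\gamma,\alpha)b_\infty(\alpha)$, and \eqref{eq:allorders} follows.

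By Lemma~\ref{lem:seq}, a balanced allocation maximizes $\sum_n\cC_{r_n}^\star(\alpha)$ for every $\alpha$ simultaneously. Dividing this sum by $\ba$ gives the optimal R\'enyi divergence of order $\alpha$, and its supremum over $\alpha$ is $\cC^\star_{\ur}$. Finally, the Kullback--Leibler divergence is the supremum of the R\'enyi divergences of orders in $(0,1)$ \cite{EH14}, so a balanced allocation maximizes it as well.

\section{Proof of Theorem \ref{th:counter}}\label{app:counter}
We spread the information evenly over widely separated scales, an idea used for lower bounds in \cite{Bhatt21,Pensia}, and realize it with log-concave noise.

\subsubsection{The noise}
Let $n=2^{R-1}$ and $M\ge2$. Consider the law that puts mass $M^{-2i}$ on each of $\pm M^i$ for $i=1,\ldots,n$, and the remaining mass on zero. Let $v$ be its quantile function, and define
\[
\varphi(u)=\int_u^1v(s)\,ds,\qquad x(u)=\int_{1/2}^u\frac{ds}{\varphi(s)}.
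\]
On $(0,1)$, the function $\varphi$ is positive, symmetric about $1/2$, and at most $M^n\min\{u,1-u\}$. Thus $x$ maps $(0,1)$ onto $\mathbb R$. Let $W=x(U)$ with $U$ uniform on $(0,1)$. Its density $f$ is positive and even, and $f(x(u))=\varphi(u)$. The score $V=-(\log f)'$ satisfies $V(x(u))=v(u)$ except at finitely many points. It is therefore nondecreasing, so $f$ is log-concave, and $V(W)$ has the prescribed law.

\subsubsection{Quantized Fisher information}
For a rule $\gamma$, put
\[
J(\gamma)=\E\big[\E[V(W)\,|\,\gamma(W)]^2\big],
\]
and let $J_r^\star$ be its supremum over rules of rate $r\le R$. Giving $2^r-1$ of the nonzero values of $V$ their own messages shows that $J_r^\star\ge2^r-1$.

Conversely, a message event $A$ of probability $\pi>0$ contributes $\E[V(W)1_A]^2/\pi$ to $J(\gamma)$. Bounding the positive and negative parts of $V$ separately, and keeping the larger, gives
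\[
\frac{|\E[V(W)1_A]|}{\sqrt\pi}\le\sum_{i=1}^n\min\{y_i,y_i^{-1}\},\qquad y_i=M^i\sqrt\pi.
\]
At most one $y_i$ lies in $(M^{-1/2},M^{1/2})$, so the sum is at most $1+nM^{-1/2}$. For the most probable message, $\pi\ge2^{-r}$, and the sum is at most $n2^{r/2}/M$. It follows that
\begin{equation}\label{eq:J}
\lim_{M\to\infty}J_r^\star=2^r-1,\qquad 0\le r\le R.
\end{equation}

\subsubsection{Weak signals}
Fix $M$. Since $V$ is a bounded step function,
\[
\frac{f(x\mp m)}{f(x)}=1\pm mV(x)+m\,e_\pm(x),
\]
where, as $m\to0$, the functions $e_\pm$ remain uniformly bounded and tend to zero almost everywhere. Hence $e_\pm(W)\to0$ in mean square. Let $Y_\pm$ be the conditional expectation of $f(W\mp m)/f(W)$ given $\gamma(W)$. Then $\E Y_\pm=1$ and $Y_\pm=1+O(m)$, and Taylor's theorem gives
\begin{align*}
1-b(\gamma,\alpha)&=\E\big[\alpha Y_++\ba Y_--Y_+^\alpha Y_-^{\ba}\big]\\
&=\tfrac12\alpha\ba\,\E(Y_+-Y_-)^2+O(m^3)\\
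&=2\alpha\ba\,m^2J(\gamma)+o(m^2).
\end{align*}
The error terms are uniform in $\gamma$ and $\alpha$, because conditional expectation contracts both the supremum norm and the mean square norm. At most $R$ sensors have positive rate. Therefore, uniformly in $N$ and in feasible $\ur$, both $\cB^\star_{\ur}$ and $\cC^\star_{\ur}$ equal
\[
\frac{m^2}2\sum_{i=1}^N J_{r_i}^\star+o(m^2).
\]

The sum $\sum_i(2^{r_i}-1)$ equals $2^R-1$ when one sensor has all $R$ bits. It is at most $2^R-2$ for every other feasible allocation, since $(2^a-1)+(2^b-1)<2^{a+b}-1$ for $a,b\ge1$. For a balanced allocation with $N\ge R$, it equals $R$. By \eqref{eq:J}, choosing first $M$ large and then $m$ small proves both assertions.

\end{document}
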